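\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}
\newtheorem{lem}[thm]{LEMMA}

\newcommand{\R}{{\mathbb R}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\Ex}{{\rm Ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gE}{\gamma_{\rm E}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{\bf The optimal bound on one-dimensional exchange energies at given
mean density, with application to the lowest Landau band}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every interaction on the line that is a mixture of Gaussians, we determine
the best lower bound on the exchange energy per particle in terms of the mean
density. For the potentials of the lowest Landau band this gives the sharp form
of an inequality of Hainzl and Seiringer at every field strength, with an error
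of exact order one in the particle number. We also prove local bounds, among
them the low-density soft Coulomb inequality proposed by R\"as\"anen, Pittalis,
Capelle and Proetto.
\end{abstract}

\bigskip
For many purposes one has to control the interaction energy of a quantum system
by its particle density alone. In three dimensions this is achieved by the
inequality of Lieb and Oxford \cite{LO81}, which bounds the Coulomb energy from
below by its direct part minus a multiple of $\int\rho^{4/3}$. Electrons in a
strong magnetic field move essentially along the field lines, and this led
Hainzl and Seiringer \cite{HS01} to the corresponding problem on the line. Let
$\psi\in L^2(\R^N)$, $N\geq1$, be normalized, with one-particle density
$\rho_\psi\in L^2(\R)$, and let $\langle\cdot\rangle$ be the expectation with
respect to $|\psi|^2$. For an even potential $V$ put
\begin{equation}
\Ex_\psi[V]=\Big\langle\sum_{i<j}V(x_i-x_j)\Big\rangle
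-\half\iint\rho_\psi(x)\rho_\psi(y)V(x-y)\,dx\,dy,\qquad
\bar\rho_\psi=\frac1N\int\rho_\psi^2 .
\end{equation}
As in \cite{HS01}, these are called the exchange energy and the mean density.
The main theorem of \cite{HS01} concerns the effective interaction $V_{m,m}$ of
two electrons in the lowest Landau band at field strength $B$, defined in
(\ref{vmn}) below. It states that
\begin{equation}\label{HS}
\Ex_\psi[V_{m,m}]\geq-16N\bar\rho_\psi
\left(\ln\left[e^3+B^{1/2}/\bar\rho_\psi\right]+2\right).
\end{equation}

The best later estimates known to us are due to Laestadius and Faulstich
\cite{LF20}, who found a way around the maximal function used in \cite{HS01}.
With the optimal choice of its cutoff, their lemma gives for convex $V$
\begin{equation}\label{LF}
\Ex_\psi[V]\geq-N\Big(\bar\rho_\psi\int_0^{1/\bar\rho_\psi}V(r)\,dr
-\half V(1/\bar\rho_\psi)\Big).
\end{equation}
For $V_{m,m}$ this has the correct leading logarithm, but we shall see that it
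is not sharp for any $B$. It does not cover non-convex interactions such as the
soft Coulomb potential $v_a(x)=(x^2+a^2)^{-1/2}$, $a>0$. For the latter,
R\"as\"anen, Pittalis, Capelle and Proetto \cite{RPCP09} proposed, for small
$a$ and without proof, the local bound
\begin{equation}\label{RPCP}
\Ex_\psi[v_a]\geq-\int\rho_\psi^2\ln\frac{K}{a\rho_\psi},\qquad
K=\frac2\pi e^{3/2-\gE}=1.60\ldots,
\end{equation}
where $\gE$ is Euler's constant. Local bounds of this type were proved in
\cite{LF20} for certain convex potentials, with a factor $16$ or $32$ in front
of the logarithm.

We show that the best possible right side in (\ref{HS}) is $N$ times the
exchange energy per particle of the equidistant crystal of density
$\bar\rho_\psi$. This holds for a large class of potentials, convex or not
(Theorems \ref{general} and \ref{landau}), and states that come close to the
bound must be nearly crystalline (Theorem \ref{remainder}). We then prove
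(\ref{RPCP}) for densities below $1/(3a)$, and return to the three-dimensional
wave functions considered in \cite{HS01}.

The proof of the main bound combines Onsager's positivity argument \cite{O39}
with the sharp minorants by which Cohn and Kumar \cite[Prop.~9.6]{CK07} proved
the universal optimality of the integers. Such minorants have been applied to
point charges in a {\it uniform} background by Cohn and de Courcy-Ireland
\cite{CC18} and, for the jellium energy, by Lee and Rose \cite{LR26}. Here the
background is the arbitrary density of the state itself, and the point is that
a single minorant, adapted to the spacing $1/\bar\rho_\psi$, loses nothing.

\bigskip
We call $V$ {\it admissible} if it is locally integrable and
$V(x)=\int e^{-tx^2}d\mu(t)$ for a positive measure $\mu$ on $(0,\infty)$.
Examples are $e^{-q|x|}$, $v_a$, and $|x|^{-s}$ with $0<s<1$. Since
$V\in L^1+L^\infty$, the direct energy is finite. For $\rho>0$ let
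\begin{equation}\label{eps}
\eps_V(\rho)=\sum_{k=1}^\infty\int_{k-1}^k\big(V(s/\rho)-V(k/\rho)\big)\,ds .
\end{equation}
All terms are nonnegative, and the sum is at most $\int_0^1V(s/\rho)ds$. For
integrable $V$ it equals $\rho\int_0^\infty V-\sum_{k\geq1}V(k/\rho)$. We use
the Fourier transform $\hat f(\xi)=\int f(x)e^{-2\pi i\xi x}dx$ and the
Fej\'er kernel
\[
\Pi(x)=\Big(\frac{\sin\pi x}{\pi x}\Big)^2,\qquad\hat\Pi(\xi)=(1-|\xi|)_+ .
\]
The first part of the following lemma is essentially the result of \cite{CK07}
just mentioned; see also \cite{CLV13} for related band-limited minorants. We
include a short proof, whose explicit formulas give the second part.

\begin{lem}[Decomposition of $V$]\label{dec}
Let $V$ be admissible. There are even, nonnegative, integrable functions
$\varphi$ and $h$ such that $V=f+h$ on $\R\setminus\{0\}$, where
$f(x)=\int\varphi(\xi)e^{2\pi i\xi x}d\xi$, and
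\begin{equation}\label{sum}
f(0)+\int_\R h=2\eps_V(1).
\end{equation}
If $V(x)=\int(x^2+b)^{-1}d\sigma(b)$ for a positive measure $\sigma\neq0$ on
$(0,\infty)$, they can be chosen such that, for some $c>0$,
\begin{equation}\label{lower}
\varphi(\xi)\geq c\,(1-|\xi|)_+^3,\qquad h(x)\geq c\,\frac{\Pi(x)}{1+x^2}.
\end{equation}
\end{lem}

\begin{proof}
We begin with $P_b(x)=(x^2+b)^{-1}$, $b=a^2$. Put
\[
\kappa_b=\Big(\frac{\pi a}{\sinh\pi a}\Big)^2=\prod_{k\geq1}(1+b/k^2)^{-2},
\qquad h_b=\kappa_b\,\Pi P_b,\qquad f_b=P_b-h_b .
\]
We have $\hat P_b(\xi)=(\pi/a)e^{-2\pi a|\xi|}$ and
$\kappa_b\int e^{2\pi a\eta}\hat\Pi(\eta)d\eta=1$. Hence, for $\xi\geq0$,
\[
\hat f_b(\xi)=\kappa_b\int\big(e^{2\pi a\eta}\hat P_b(\xi)
-\hat P_b(\xi-\eta)\big)\hat\Pi(\eta)\,d\eta
=\frac{2\pi\kappa_b}a\int_\xi^\infty\sinh\big(2\pi a(\eta-\xi)\big)
(1-\eta)_+\,d\eta .
\]
An integration by parts gives, for all $\xi$,
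\begin{equation}\label{fhat}
\hat f_b(\xi)=2\pi^2\int_0^{(1-|\xi|)_+}
\Big(\frac{\sinh\pi as}{\sinh\pi a}\Big)^2ds\geq0 .
\end{equation}
The function $f_b$ is continuous, is $O(x^{-2})$ at infinity, and agrees with
$P_b$ at the nonzero integers, where $\hat f_b$ vanishes. Poisson summation
therefore yields $f_b(0)+2\sum_{k\geq1}P_b(k)=\int P_b-\int h_b$, which is
(\ref{sum}) for $P_b$. Since $\sinh\pi as\geq\pi as$, (\ref{lower}) holds with
$c=\kappa_b/(1+b)$.

Next we treat Gaussians, using $P_b(x)=\int_0^\infty e^{-bt}e^{-tx^2}dt$. By
its product formula, $\kappa_b$ is the Laplace transform of a probability
density $p$, namely that of a convergent sum of independent exponential
variables. Put
\[
h^t(x)=\Pi(x)\int_0^tp(s)e^{-(t-s)x^2}ds,\qquad f^t(x)=e^{-tx^2}-h^t(x).
\]
Then $0\leq h^t\leq\Pi$, and the Laplace transforms of $h^t$ and $f^t$ with
respect to $t$ are $h_b$ and $f_b$. For fixed $\xi$, the function
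$t\mapsto\widehat{f^t}(\xi)$ is continuous, is bounded in modulus by
$1+\sqrt{\pi/t}$, and has Laplace transform $\hat f_b(\xi)$. For $0<s<1$,
\[
\frac{\sinh\pi as}{\sinh\pi a}
=s\prod_{k\geq1}\Big(s^2+\frac{1-s^2}{1+b/k^2}\Big)
\]
is a completely monotone function of $b$, and hence so is (\ref{fhat}).
Bernstein's theorem and the uniqueness of the Laplace transform show that
$\widehat{f^t}\geq0$, and that $\widehat{f^t}(\xi)=0$ for $|\xi|\geq1$.
Poisson summation gives (\ref{sum}) for $e^{-tx^2}$ as before.

Finally, integrate $\widehat{f^t}$ and $h^t$ against $\mu$, or $\hat f_b$ and
$h_b$ against $\sigma$, to define $\varphi$ and $h$. As $\eps_V$ is linear in
$V$ and all terms are nonnegative, Tonelli's theorem gives
$\int\varphi+\int h=2\eps_V(1)<\infty$.
\end{proof}

Denote by $E_N(\bar\rho)$ the infimum of $\Ex_\psi[V]$ over all normalized
antisymmetric $\psi\in H^1(\R^N)$ with $\bar\rho_\psi=\bar\rho$. Everything
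said about $E_N$ below also holds with symmetric functions instead. The lower
bounds require neither symmetry nor finite kinetic energy. They involve only
the distribution of the positions, so spin and mixed states are allowed.

\begin{thm}[Optimal bound on the exchange energy]\label{general}
Let $V$ be admissible. For all $N\geq1$ and all normalized $\psi\in L^2(\R^N)$
with $\rho_\psi\in L^2(\R)$,
\begin{equation}\label{main}
\Ex_\psi[V]\geq-N\eps_V(\bar\rho_\psi).
\end{equation}
Moreover, $\lim_{N\to\infty}E_N(\bar\rho)/N=-\eps_V(\bar\rho)$ for every
$\bar\rho>0$.
\end{thm}

\begin{proof}
Replacing $\psi$ by $\bar\rho^{-N/2}\psi(\cdot/\bar\rho)$ and $V$ by
$V(\cdot/\bar\rho)$, we may assume that the mean density is $1$. Write
$\rho=\rho_\psi$, so that $\int\rho^2=N$, and define the nonnegative functions
\[
S(\xi)=\Big\langle\Big|\sum_je^{2\pi i\xi x_j}\Big|^2\Big\rangle
-|\hat\rho(\xi)|^2,\qquad
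\omega(y)=\int\big(\rho(x+y)-\rho(x)\big)^2dx .
\]
If $w$ is the Fourier transform of an even integrable function $\hat w$, then
\begin{equation}\label{id1}
\Ex_\psi[w]=\half\int\hat w\,S-\frac N2\,w(0).
\end{equation}
If $w$ is even and integrable, then $\int\rho(x)\rho(x+y)dx=N-\half\omega(y)$
gives
\begin{equation}\label{id2}
\Ex_\psi[w]=\Big\langle\sum_{i<j}w(x_i-x_j)\Big\rangle-\frac N2\int w
+\tfrac14\int w\,\omega .
\end{equation}
We apply (\ref{id1}) to $f$ and (\ref{id2}) to $h$. By (\ref{sum}),
\begin{equation}\label{deficit}
\Delta:=\Ex_\psi[V]+N\eps_V(1)=\half\int\varphi\,S
+\Big\langle\sum_{i<j}h(x_i-x_j)\Big\rangle+\tfrac14\int h\,\omega .
\end{equation}
All three terms are nonnegative, which proves (\ref{main}).

For the converse we use the floating crystal, that is, the strictly correlated
state of a uniform density \cite{S99,RSG11}. Take a real
$\chi\in C_0^\infty(-1,1)$ with $\int\chi^2=1$, let
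$\chi_\delta=\delta^{-1/2}\chi(\cdot/\delta)$ for $\delta<1/4$, and put
\[
\Phi_\delta(x_1,\dots,x_N)=\Big(\int_0^1\prod_{j=1}^N
\chi_\delta(x_j-j+y)^2\,dy\Big)^{1/2}.
\]
This function is normalized, and it lies in $H^1$ by the Cauchy--Schwarz
inequality. On its support $x_{j+1}-x_j>1/2$, so its permuted copies have
disjoint supports. Symmetrizing or antisymmetrizing therefore changes neither
the interaction energy nor the density $1_{[0,N]}*\chi_\delta^2$. As
$\delta\to0$ this density tends to $1_{[0,N]}$ in $L^1\cap L^2$, and a
dilation by a factor tending to $1$ makes the mean density exactly $1$. In the
limit we obtain
\[
E_N(1)\leq\sum_{k=1}^N(N-k)V(k)-\int_0^N(N-s)V(s)\,ds .
\]
With $R(s)=\min\{s,N\}V(s)$, this can be written as
\begin{equation}\label{upper}
E_N(1)+N\eps_V(1)\leq\sum_{k=1}^\infty\int_{k-1}^k\big(R(s)-R(k)\big)\,ds .
\end{equation}
The $k$-th term is at most $\min\{k,N\}$ times the $k$-th term of (\ref{eps}).
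By dominated convergence, the right side is bounded above by $o(N)$.
\end{proof}

Thus $\eps_V$ cannot be lowered at a single value of the mean density. If $V$
is also strictly convex on $(0,\infty)$, the terms $k\geq2$ of (\ref{eps}) add
up to less than $\half V(1/\rho)$, by the trapezoidal rule. Hence (\ref{main})
is then strictly stronger than (\ref{LF}) for every $\psi$.

\bigskip
We turn to the lowest Landau band. Let
\[
\phi_m(\x^\perp)=\Big(\frac B{2\pi\,m!}\Big)^{1/2}
\Big(\frac{Br^2}2\Big)^{m/2}e^{-im\vartheta}e^{-Br^2/4},\qquad m=0,1,2,\dots,
\]
where $(r,\vartheta)$ are the polar coordinates of $\x^\perp\in\R^2$. The
effective potentials are
\begin{equation}\label{vmn}
V_{m,n}(z)=\iint\frac{|\phi_m(\x^\perp)|^2|\phi_n(\y^\perp)|^2}
{\sqrt{|\x^\perp-\y^\perp|^2+z^2}}\,d^2\x^\perp d^2\y^\perp
=\int v_a(z)\,d\lambda(a),
\end{equation}
where the probability measure $\lambda$ is the distribution of
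$a=|\x^\perp-\y^\perp|$. They are bounded mixtures of soft Coulomb potentials,
and hence admissible. The transverse Fourier transform of $|\phi_m|^2$ at wave
number $q$ is $e^{-q^2/2B}L_m(q^2/2B)$, with $L_m$ the Laguerre polynomial.
This gives the second representation (cf.\ \cite{HS01})
\begin{equation}\label{laplace}
V_{m,n}(z)=\int_0^\infty e^{-q|z|}\,e^{-q^2/B}L_m(q^2/2B)L_n(q^2/2B)\,dq .
\end{equation}
In what follows $\theta(t)=1/t-1/(e^t-1)$. This function decreases from $1/2$
to $0$, because $t<2\sinh(t/2)$ for $t>0$.

\begin{thm}[Exchange energy for $V_{m,n}$]\label{landau}
For all $m,n\geq0$, all $B>0$ and all $\psi$ as in Theorem \ref{general},
$\Ex_\psi[V_{m,n}]\geq-N\eps_{m,n}(\bar\rho_\psi)$, where
\begin{equation}\label{emn}
\eps_{m,n}(\rho)=\int_0^\infty e^{-q^2/B}L_m(q^2/2B)L_n(q^2/2B)\,
\theta(q/\rho)\,dq .
\end{equation}
This is optimal for every value of $m$, $n$, $B$ and $\bar\rho_\psi$. One has
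\begin{equation}\label{asym}
0\leq\frac{\eps_{m,n}(\rho)}\rho-\ln\frac{B^{1/2}}\rho-C_{m,n}
\leq\zeta(3)(m+n+2)\frac{\rho^2}B,
\end{equation}
with
\[
C_{m,n}=\half\ln2-\gE-\half\int_0^\infty\!\!\int_0^\infty
\frac{s^mt^n}{m!\,n!}e^{-s-t}\ln\max\{s,t\}\,ds\,dt\leq C_{0,0}=-\frac{\gE}2 .
\]
For $m=n$ one also has
$\eps_{m,m}(\rho)\leq\rho\ln\left[1+V_{m,m}(0)/\rho\right]$.
\end{thm}

\begin{proof}
For $V=e^{-q|x|}$ a geometric series gives $\eps_V(\rho)=\theta(q/\rho)$. The
first two claims therefore follow from (\ref{laplace}) and Theorem
\ref{general}. For the soft Coulomb potential, (\ref{eps}) gives
\begin{equation}\label{soft}
\frac{\eps_{v_a}(\rho)}\rho=\ln\frac2{a\rho}-\gE
+\sum_{k\geq1}\Big(\frac1k-\frac1{\sqrt{k^2+a^2\rho^2}}\Big),
\end{equation}
and the last sum lies between $0$ and $\half\zeta(3)a^2\rho^2$. We integrate
(\ref{soft}) against $\lambda$. The variable $s=B|\x^\perp|^2/2$ has the
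density $s^me^{-s}/m!$, whence $\int a^2d\lambda=2(m+n+2)/B$. The angular
average of $\ln|\x^\perp-\y^\perp|$ is $\ln\max\{|\x^\perp|,|\y^\perp|\}$.
This proves (\ref{asym}). The distribution of $s$ increases stochastically with
$m$, so $C_{m,n}\leq C_{0,0}$. For $m=n=0$ the double integral is
$2\int_0^\infty(e^{-s}-e^{-2s})\ln s\,ds=\ln2-\gE$.

Finally, let $V=\int_0^\infty F(q)e^{-q|x|}dq$ with $0\leq F\leq1$, and put
$L=V(0)/\rho$. Since $\theta$ is decreasing and $\int_0^\infty F=V(0)$,
\begin{equation}\label{bath}
\eps_V(\rho)\leq\rho\int_0^L\theta(t)\,dt=\rho\ln\frac L{1-e^{-L}}
\leq\rho\ln(1+L).
\end{equation}
This applies to $V_{m,m}$, for which $F$ is the square of the Fourier transform
of a probability density.
\end{proof}

Since $V_{m,m}(0)\leq\sqrt{\pi B/4}$ \cite{HS01}, the last assertion replaces
(\ref{HS}) by
\[
\Ex_\psi[V_{m,m}]\geq-N\bar\rho_\psi\ln\left[1+B^{1/2}/\bar\rho_\psi\right].
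\]
For $m=0$ and $B^{1/2}=100\,\bar\rho_\psi$, for example, the optimal
coefficient of $-N\bar\rho_\psi$ is about $4.32$ by (\ref{asym}), while
(\ref{HS}) gives more than $108$. As $\theta\leq1/2$, the theorem also contains
the bound $-NV_{m,m}(0)/2$, which is used in \cite{HS01} for weak fields. The
first two terms in (\ref{soft}) are the known low-density energy of a thin wire
\cite{F05}.

The identity (\ref{deficit}) contains more information. Order the particles
from left to right, let $g_1,\dots,g_{N-1}$ be the distances between
neighbours, and put $g_N=\infty$. The next theorem shows that the loss in
(\ref{main}) controls all these distances. An estimate in the same spirit, for
stationary log-gases, is due to Lebl\'e \cite{L15}.

\begin{thm}[Remainder term]\label{remainder}
Let $V$ be $V_{m,n}$ or $v_a$, and let $\bar\rho>0$. There is a $c>0$,
depending only on $V$ and $\bar\rho$, such that for all $N\geq1$ and all
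normalized $\psi$ with $\bar\rho_\psi=\bar\rho$,
\begin{equation}\label{stab}
\Ex_\psi[V]\geq-N\eps_V(\bar\rho)
+c\,\Big\langle\sum_{i=1}^N\min\big\{(\bar\rho\,g_i-1)^2,1\big\}\Big\rangle .
\end{equation}
Moreover, $c\leq E_N(\bar\rho)+N\eps_V(\bar\rho)\leq\bar\rho$ for all $N$.
\end{thm}

\begin{proof}
We rescale to mean density $1$, and denote by $C$ constants independent of $N$
and $\psi$. Since $v_a(x)=\frac2\pi\int_0^\infty(x^2+a^2+k^2)^{-1}dk$, the
bounds (\ref{lower}) are available. With $h_*(x)=\Pi(x)/(1+x^2)$,
(\ref{deficit}) then implies
\begin{equation}\label{three}
\int(1-|\xi|)_+^3S(\xi)\,d\xi+\Big\langle\sum_{i<j}h_*(x_i-x_j)\Big\rangle
+\int h_*\,\omega\leq C\Delta .
\end{equation}
We test the state with the function
\[
u(x)=\Pi(x+1)+\Pi(x-1)-2\Pi(x)=\Pi(x)\frac{6x^2-2}{(x^2-1)^2}.
\]
It satisfies $u(0)=-2$, $\int u=0$ and
$0\leq-\hat u(\xi)=4\sin^2(\pi\xi)(1-|\xi|)_+\leq4\pi^2(1-|\xi|)_+^3$.
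Equating (\ref{id1}) and (\ref{id2}) for $w=u$, we find
\begin{equation}\label{test}
N-\Big\langle\sum_{i<j}u(x_i-x_j)\Big\rangle
=\half\int|\hat u|\,S+\tfrac14\int u\,\omega .
\end{equation}
Now $\omega(y)=4\int\sin^2(\pi\xi y)|\hat\rho(\xi)|^2d\xi$. Because
$|u(y)|\leq C/(1+y^4)$ and $h_*$ is bounded away from zero on $[-\half,\half]$,
\[
\int|u(y)|\sin^2(\pi\xi y)\,dy\leq C\min\{\xi^2,1\}
\leq C\int h_*(y)\sin^2(\pi\xi y)\,dy .
\]
Hence $\int u\,\omega\leq C\int h_*\omega$, and by (\ref{three}) the right side
of (\ref{test}) is at most $C\Delta$.

Let $I=[3/4,5/4]$. Let $M_1$ be the number of pairs of particles whose distance
lies in $I$, and $M_0$ the number of pairs at distance less than $3/4$. For
$|x|\in I$ we have $u(x)\leq1$, since $\Pi(|x|+1)\leq\Pi(x)$. For all other $x$
we have $u(x)\leq Ch_*(x)$. Also, $h_*$ is bounded away from zero on
$[-3/4,3/4]$. Thus (\ref{three}) and (\ref{test}) give
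\begin{equation}\label{counts}
N-\langle M_1\rangle\leq C\Delta,\qquad\langle M_0\rangle\leq C\Delta .
\end{equation}

Call a particle crowded if it belongs to a pair counted in $M_0$. A pair
counted in $M_1$ with no crowded member consists of neighbours, since a
particle in between would be within distance $5/8$ of one of the two. To count
the other pairs, cut $\R$ into half-open cells of length $1/4$, and let $\nu_l$
be the number of crowded particles in the $l$-th cell. That cell contains at
most $\nu_l+1$ particles. Both $\sum_l\nu_l$ and $\sum_l\nu_l(\nu_l-1)$ are at
most $2M_0$. The number of pairs counted in $M_1$ that have a crowded member is
therefore at most
\[
\sum_{|l-l'|\leq5}\nu_l(\nu_{l'}+1)\leq11\sum_l(\nu_l^2+\nu_l)\leq66M_0 .
\]
So $M_1\leq\#\{i:g_i\in I\}+66M_0$, and by (\ref{counts}) the expected number
of $i\leq N$ with $g_i\notin I$ is at most $C\Delta$. For $g_i\in I$ we have
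$(g_i-1)^2\leq Ch_*(g_i)$, and (\ref{stab}) follows from (\ref{three}).

The term $i=N$ in (\ref{stab}) gives the lower bound on $E_N$. For the upper
bound, note that $sV(s)$ is increasing. The terms $k\leq N$ in (\ref{upper})
are thus nonpositive, and the others add up to at most $NV(N)$. In the original
units this is $NV(N/\bar\rho)\leq\bar\rho$.
\end{proof}

\bigskip
The general bound of \cite{HS01} is local, but it involves the maximal function
of $\rho_\psi$. We now derive local bounds in terms of $\rho_\psi$ itself. We
use the decomposition of \cite[Lemma 1]{HS01} together with Yamada's
observation \cite{Y61} that an integer-valued random variable with mean $t$ has
variance at least
\[
\beta(t)=\{t\}(1-\{t\}),
\]
where $\{t\}$ is the fractional part of $t$. (Unpublished local bounds of
Di~Marino for homogeneous potentials are mentioned in \cite{LF20}.)

\begin{lem}[Local bounds]\label{local}
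Let $W$ be even, locally integrable, convex on $(0,\infty)$ and zero at
infinity, and let $U(x)=\half W(x)+\frac14W(x/2)$. Then, with $\rho=\rho_\psi$,
\begin{align}
\Ex_\psi[W]&\geq-\int\rho(x)^2\int_0^{1/\rho(x)}W(r)\,dr\,dx,\label{loc1}\\
\Ex_\psi[U]&\geq-\int\rho(x)^2\int_0^{1/(2\rho(x))}W(r)\,dr\,dx.\label{loc2}
\end{align}
\end{lem}

\begin{proof}
Put $\Lambda_r(x)=(r-|x|)_+$. Then $W=\int\Lambda_r\,dW'(r)$, where $dW'$ is a
positive measure on $(0,\infty)$. By linearity and scaling it suffices to take
$W=\Lambda_1$. Let ${\cal N}_{z,r}$ be the number of particles in $[z,z+r]$,
and $\alpha_r(z)=\int_z^{z+r}\rho$ its mean. Since $\Lambda_r(x-y)$ is the
measure of the set of $z$ with $x,y\in[z,z+r]$,
\begin{equation}\label{yam}
\Ex_\psi[\Lambda_r]=\half\int\big({\rm Var}\,{\cal N}_{z,r}-\alpha_r(z)\big)dz
\geq\half\int\big(\beta(\alpha_r)-\alpha_r\big)dz .
\end{equation}
For $s>0$ the function
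\[
H_s(t)=t^2\int_0^{s/t}\Lambda_1(r)\,dr=
\begin{cases}t^2/2,&0\leq t\leq s,\\ st-s^2/2,&t\geq s,\end{cases}
\]
is convex, so $\int H_s(\alpha_1)\leq\int H_s(\rho)$ by Jensen's inequality.
As $\half(t-\beta(t))\leq H_1(t)$, (\ref{loc1}) follows.

For (\ref{loc2}) we have $U=\half\Lambda_1+\frac18\Lambda_2$. Let $\tau$ be the
odd $1$-periodic function that equals $t(\half-|t|)$ on $[-\half,\half]$. Its
derivative has mean zero and is symmetric decreasing on the circle. Among arcs
of given length, the centered one therefore maximizes the integral of $\tau'$.
With $s=\{t+t'\}$ this gives
\[
\tau(t)+\tau(t')=\int_{-t'}^t\tau'\leq\int_{-s/2}^{s/2}\tau'
=\half\beta(t+t').
\]
We insert this in (\ref{yam}) for $r=2$, using
$\alpha_2(z)=\alpha_1(z)+\alpha_1(z+1)$. The result is
$\Ex_\psi[\Lambda_2]\geq\int(2\tau(\alpha_1)-\alpha_1)$, and hence
\[
\Ex_\psi[U]\geq-\tfrac14\int\big(\tfrac32\alpha_1-\beta(\alpha_1)
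-\tau(\alpha_1)\big)dz .
\]
The periodic function $\beta+\tau$ equals $\frac32t-2t^2$ on $[0,\half]$ and
$\half(1-t)$ on $[\half,1]$, so it is nonnegative. Consequently
$\frac14(\frac32t-\beta(t)-\tau(t))$ equals $H_{1/2}(t)$ for $t\leq1$, and is
at most $\frac38t\leq H_{1/2}(t)$ for $t\geq1$. Jensen's inequality concludes
the proof.
\end{proof}

The potential $V_{m,m}$ is convex by (\ref{laplace}), and it is bounded by
$\min\{B^{1/2},1/|x|\}$. So (\ref{loc1}) yields
\[
\Ex_\psi[V_{m,m}]\geq-\int\rho_\psi^2
\Big(1+\big[\ln(B^{1/2}/\rho_\psi)\big]_+\Big).
\]
The factor $1$ in front of the logarithm is optimal, as the trial states of
Theorem \ref{general} show. In \cite{LF20} the case $m=0$ is treated with the
factor $32$. The bound (\ref{loc2}) also improves the constant next to the
logarithm, and this is what is needed for (\ref{RPCP}).

\begin{thm}[Local bound for the soft Coulomb potential]\label{softthm}
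For $a>0$ and all $\psi$ as in Theorem \ref{general},
\begin{equation}\label{softloc}
\Ex_\psi[v_a]\geq-\int\rho_\psi^2\ln\big[\sqrt2\,(Y+Y^{-1})\big],\qquad
Y(x)=\max\Big\{\frac1{a\rho_\psi(x)},3\Big\}.
\end{equation}
In particular, (\ref{RPCP}) holds whenever $\rho_\psi\leq1/(3a)$ almost
everywhere.
\end{thm}

\begin{proof}
Let $W$ be the even function that equals $v_a$ on $[3a/2,\infty)$ and equals
the tangent to $v_a$ at $3a/2$ on $[0,3a/2]$. The function $v_a$ is concave on
$[0,a/\sqrt2]$ and convex beyond, and $W(0)=\frac{11}2(\frac{13}4)^{-3/2}/a$ is
less than $v_a(0)$. Hence $W$ is convex on $(0,\infty)$ and $W\leq v_a$. It
follows that $U\leq\half(v_a+v_{2a})\leq v_a$. Since
$\int_0^\infty(v_a-v_{2a})=\ln2$, we have
\[
A:=\int_0^\infty(v_a-U)=\half\ln2+\int_0^\infty(v_a-W).
\]
Dropping the nonnegative pair energy and using Young's inequality, we get
$\Ex_\psi[v_a-U]\geq-A\int\rho_\psi^2$. We add this to (\ref{loc2}). Because
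$aY/2=\max\{1/(2\rho_\psi),3a/2\}$,
\[
A+\int_0^{1/(2\rho_\psi)}W\leq\half\ln2+\int_0^{aY/2}v_a
=\half\ln2+\sinh^{-1}(Y/2).
\]
Now $\sinh^{-1}(Y/2)\leq\ln(Y+Y^{-1})$, which proves (\ref{softloc}). The last
claim follows from $\sqrt2\,(Y+Y^{-1})\leq\frac{10}9\sqrt2\,Y<1.58\,Y$.
\end{proof}

Some restriction on the density is necessary in (\ref{RPCP}). If $a\rho_\psi>K$
on the support of $\rho_\psi$, its right side is positive, whereas Slater
determinants have negative exchange energy. In the limit $a\rho_\psi\to0$, the
best constant in place of $K$ is at most $\sqrt2$ by (\ref{softloc}), and at
least $2e^{-\gE}=1.12\ldots$ by (\ref{soft}) and the trial states of Theorem
\ref{general}. We do not determine it here.

\bigskip
We finally apply Theorem \ref{landau} to electrons in three dimensions. As in
\cite{HS01}, let $\Psi$ be the normalized antisymmetrization of a finite tensor
product, over distinct $m$, of functions
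\[
\psi_m(z_1,\dots,z_{n_m})\prod_{i=1}^{n_m}\phi_m(\x_i^\perp),\qquad
\sum_mn_m=N .
\]
Here $\psi_m$ is normalized and antisymmetric, with one-particle density matrix
$\gamma_m$, density $\rho_m\in L^2(\R)$ and mean density $\bar\rho_m$. Let
$\Ex_\Psi$ be the Coulomb energy of $\Psi$ minus its direct part, and put
\[
V_0(z)=\int_0^\infty e^{-q|z|}e^{-q^2/2B}dq,\qquad
\varrho=\frac1N\sum_mn_m\bar\rho_m .
\]

\begin{thm}[Exchange energy in the lowest Landau band]\label{band}
For all such $\Psi$,
\begin{equation}\label{bandin}
\Ex_\Psi\geq-\sum_mn_m\,\eps_{V_0}(\bar\rho_m)
\geq-N\varrho\,\ln\Big[1+\frac{\sqrt{\pi B/2}}{\varrho}\Big].
\end{equation}
\end{thm}

\begin{proof}
We start from the identity, derived in \cite{HS01},
\[
\Ex_\Psi=\sum_m\Ex_{\psi_m}[V_{m,m}]-\half\sum_{m\neq n}\iint X_{m,n}(z-z')\,
\overline{\gamma_m(z,z')}\,\gamma_n(z,z')\,dz\,dz' .
\]
Here $X_{m,n}(z)=\int_0^\infty F_{m,n}(q)e^{-q|z|}dq$, where
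$F_{m,n}(|{\bf q}|)=|\int\overline{\phi_m}\phi_ne^{i{\bf q}\cdot\x^\perp}
d^2\x^\perp|^2$ is nonnegative and symmetric in $m,n$. We have
$X_{m,m}=V_{m,m}$ and, as in \cite{HS01},
$\sum_{n\geq0}F_{m,n}(q)=e^{-q^2/2B}$. Using
$2|\gamma_m\gamma_n|\leq|\gamma_m|^2+|\gamma_n|^2$, we obtain
\begin{equation}\label{split}
\Ex_\Psi\geq\sum_m\Big(\Ex_{\psi_m}[V_{m,m}]
-\half\int(V_0-V_{m,m})(y)\,p_m(y)\,dy\Big),
\end{equation}
where $p_m(y)=\int|\gamma_m(z,z+y)|^2dz$.

The two facts about $\gamma_m$ used in \cite{HS01}, namely
$|\gamma_m(z,z')|^2\leq\rho_m(z)\rho_m(z')$ and ${\rm Tr}\,\gamma_m^2\leq n_m$,
show that $p_m\leq n_m\bar\rho_m$ and $\int p_m\leq n_m$. With
$t=q/\bar\rho_m$, it follows that
\[
\half\int e^{-q|y|}p_m(y)\,dy\leq n_m\bar\rho_m\int_0^{1/(2\bar\rho_m)}
e^{-qy}dy=n_m\frac{1-e^{-t/2}}t\leq n_m\theta(t).
\]
The last step is again $t\leq2\sinh(t/2)$. Now $V_0-V_{m,m}$ is a mixture of
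the functions $e^{-q|y|}$ with the nonnegative weight
$\sum_{n\neq m}F_{m,n}(q)$. The subtracted term in (\ref{split}) is therefore
at most $n_m(\eps_{V_0}-\eps_{m,m})(\bar\rho_m)$, and Theorem \ref{landau}
gives the first inequality in (\ref{bandin}). The second follows from
(\ref{bath}), $V_0(0)=\sqrt{\pi B/2}$, and the concavity of
$\rho\mapsto\rho\ln(1+V_0(0)/\rho)$.
\end{proof}

The corresponding estimate in \cite{HS01} has the factor $33/2$ in front of the
logarithm. The factor $1$ in (\ref{bandin}) cannot be lowered, as one sees from
Theorem \ref{landau} by putting all electrons in the orbital $m=0$ and letting
$B/\varrho^2\to\infty$.

The bound can also be expressed through the kinetic energy along the field,
$T=\sum_j\|\partial_{z_j}\Psi\|^2$. Read and Schulz \cite{RS26} recently proved
the sharp Lieb--Thirring inequality
${\rm Tr}(-\partial_z^2\gamma)\geq\frac{\pi^2}4\int\rho_\gamma^3$ for
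$0\leq\gamma\leq1$ on $L^2(\R)$. Together with the Cauchy--Schwarz inequality
it gives $\varrho^2\leq N^{-1}\sum_m\int\rho_m^3\leq4T/(\pi^2N)$. Since the
right side of (\ref{bandin}) is decreasing in $\varrho$, we conclude that
\[
\Ex_\Psi\geq-\frac2\pi\sqrt{NT}\,
\ln\Big[1+\Big(\frac\pi2\Big)^{3/2}\sqrt{\frac{BN}T}\Big].
\]
This covers, in particular, all Slater determinants of lowest Landau band
orbitals with definite angular momenta. Correlations between different angular
momenta are not included.

\end{document}
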